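\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{result}{Result}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tb}{\bar\theta}
\title{\textbf{Quadruple Points and Multicriticality\\ of Exotic Black Holes in Lovelock Gravity}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many phases of AdS black holes with non-constant curvature horizons can coexist in Lovelock gravity of order $K$. In fourth-order gravity in 11 dimensions we prove that thermal AdS coexists with three uncharged black holes whose horizon is $SU(2)^4/SU(2)$. The couplings are positive and the black hole exteriors are regular. This order is optimal: no compact Riemannian horizon has a quadruple point at lower order, with or without charge, and constant curvature horizons need fifth order in the uncharged case. If the topological parameters of the horizon are instead treated as free, the maximal number of coexisting phases is exactly $K+1$ for every $K\ge 2$. For uncharged black holes with Riemannian horizons it is at most $K$.
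\end{abstract}

\tableofcontents

\section{Introduction}

Black holes radiate \cite{Hawking}, and in anti de Sitter (AdS) space they can undergo a first order transition to thermal radiation \cite{HP}. Once the cosmological constant is read as a pressure, their phase diagrams resemble those of ordinary substances \cite{KMT}. Higher curvature corrections enrich these diagrams. Lovelock gravity \cite{Lovelock} is the usual setting for studying such corrections, since its field equations remain of second order.

The horizon of a Lovelock black hole need not have constant curvature. It can be modelled on any base manifold whose Euler densities are constant and whose Lovelock tensors are proportional to the metric \cite{DG,Ray,ON}. At order $K$ the base enters through constants $b_1,\dots,b_K$, called topological parameters. Hull and Mann \cite{HM} named these solutions Exotic Lovelock Black Holes (ELBHs). Treating the $b_k$ as free, they found a triple point of thermal AdS and two uncharged black holes in six-dimensional Gauss-Bonnet gravity. They asked whether third-order gravity has quadruple points, either of radiation and three uncharged black holes or of four charged ones. They also left open which $b_k$ belong to actual manifolds.

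Hull and Simovic \cite{HS} examined third order and found further triple points. Following the discovery of multicritical black holes \cite{TWM}, Wu and Mann \cite{WM} obtained quadruple points numerically for spherical horizons: a charged one at $K=4$, $d=10$, and one involving radiation at $K=5$, $d=12$. Their parameter count requires order $2N-3$ for $N$ phases without charge and $2N-4$ with charge, and they raised the possibility that fewer couplings suffice.

We show here that an exotic horizon does lower the required order. Our main result (Result~\ref{R3}) is a quadruple point of radiation and three uncharged black holes at $K=4$, $d=11$, on an explicit compact base manifold. We prove that neither a lower order nor a constant curvature base would do (Result~\ref{R2}). With free topological parameters, as in \cite{HM,HS}, we find that $N$ phases first occur at order $N-1$ (Result~\ref{R1}). Both quadruple points proposed in \cite{HM} therefore exist for suitable $b_k$, but these values of the $b_k$ do not belong to any compact Riemannian base.

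In Section 2 we review ELBHs and give criteria for regularity and coexistence. Section 3 contains the bounds at arbitrary order. In Section 4 we construct the eleven-dimensional black holes, first uncharged and then charged, and in Section 5 we summarize. All arguments are analytic.

\section{Exotic Lovelock Black Holes}

We use the conventions of \cite{HM} with $G_N=1$. The Lagrangian is $\frac1{16\pi}\sum_{k=0}^K\hat\alpha_k\mathcal L^{(k)}$ plus a Maxwell term, where
\begin{equation}
\mathcal L^{(k)}=\frac1{2^k}\,\delta^{a_1b_1\dots a_kb_k}_{c_1d_1\dots c_kd_k}R_{a_1b_1}^{c_1d_1}\cdots R_{a_kb_k}^{c_kd_k}.
\end{equation}
The dimension is $d=n+2\ge 2K+1$. The rescaled couplings are $\alpha_0=16\pi P/(n(n+1))$, with $P$ the pressure, $\alpha_1=1$, and $\alpha_k=\hat\alpha_k\prod_{j=3}^{2k}(d-j)$ for $k\ge2$.

\subsection{Black Hole Solutions}

The metric is $ds^2=-f\,dt^2+dr^2/f+r^2d\Sigma_n^2$, with radial electric field $Q/r^n$. The Euler densities and Lovelock tensors of the base satisfy
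\begin{equation}\label{base}
\hat{\mathcal L}^{(k)}=\frac{n!\,b_k}{(n-2k)!},\qquad
\hat{\mathcal G}^{(k)\alpha}_{\ \beta}=-\frac{n-2k}{2n}\,\hat{\mathcal L}^{(k)}\delta^\alpha_\beta
\end{equation}
for $k\le K$, with $b_0=1$. We call the $b_k$ \emph{geometric} if a compact Riemannian manifold satisfies \eqref{base}. For $d=2K+1$ the constant $b_K$ only fixes the zero of the mass. For a base of constant curvature $\kappa$ we always take $b_k=\kappa^k$.

The field equations reduce to \cite{Ray,HM}
\begin{equation}\label{poly}
W\equiv\sum_{k=0}^K\frac{\alpha_k}{r^{2k}}\sum_{j=0}^k\binom kj b_j(-f)^{k-j}=\frac{m}{r^{d-1}}-\frac{q^2}{r^{2d-4}},
\end{equation}
where $m=16\pi M/(n\Sigma)$, $q^2=8\pi Q^2/(n(n-1))$ and $\Sigma$ is the volume of the base. A horizon at $r_+$ requires $m=\mathsf m(r_+)$, with
\begin{equation}
\mathsf m(r)=\sum_{k=0}^K\alpha_kb_kr^{d-1-2k}+q^2r^{3-d}.
\end{equation}
As in \cite{HM}, thermal AdS (or radiation) means the solution with $m=q=0$ on the same base.

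A root of \eqref{poly} can end at a branch singularity outside the horizon, and different black holes can approach different vacua. We need a condition that excludes both. Regard $W$ as a polynomial in $\psi=(b_1-f)/r^2$ and $u=r^{-2}$. At $u=0$ it equals $h(\psi)=\sum_k\alpha_k\psi^k$. Suppose that all $\alpha_k$ and $b_k$ are positive, and that
\begin{equation}\label{reg}
\text{for each }u\ge0,\ W\text{ has a largest real zero }\bar\psi(u),\text{ and }\partial_\psi W>0\text{ for }\psi\ge\bar\psi(u).
\end{equation}
Then for each $w\ge0$ the largest real root of $W=w$ is simple. Since the leading coefficient $\alpha_K$ is constant, this root is continuous in $(u,w)$, and hence analytic by the implicit function theorem. We use it to define $f$.

Because $W>0$ whenever $f\le0$, the value $f=0$ lies in the range $\psi>\bar\psi$. The right side of \eqref{poly} is positive at a horizon, and so for all $r\ge r_+$. Thus $f$ is analytic on $[r_+,\infty)$ and vanishes at $r_+$. By monotonicity of $W$, $f(r)>0$ exactly when $\mathsf m(r)>m$. This holds for all $r>r_+$, because $\mathsf m$ is convex and $\mathsf m'(r_+)>0$ at positive temperature. The same argument shows that for $m=q=0$ the function $f$ is analytic and positive for all $r>0$.

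In every case $f/r^2\to-\bar\psi(0)>0$ at infinity. Here $\bar\psi(0)$ is the zero of $h$ nearest the origin, and $h'>0$ there. This is the ghost-free Einstein vacuum.

\subsection{ELBH Thermodynamics}

The entropy and thermodynamic volume are \cite{HM}
\begin{equation}
S=\frac{n\Sigma}4\sum_{k=1}^K\frac{k\alpha_kb_{k-1}r_+^{d-2k}}{d-2k},\qquad V=\frac{\Sigma r_+^{d-1}}{d-1}.
\end{equation}
Fix $\tau=4\pi T>0$, and consider $F=16\pi(M-TS)/(n\Sigma)$ as a function of the horizon radius:
\begin{equation}\label{F}
F(r)=\sum_{j=0}^{2K}(-1)^jc_jr^{d-1-j}+q^2r^{3-d},\qquad
c_{2k}=\alpha_kb_k,\quad c_{2k-1}=\frac{\tau k\alpha_kb_{k-1}}{d-2k}.
\end{equation}
Note that $c_1\neq0$. When no $c_j$ vanishes, the ratios $\gamma_j=c_j/c_{j-1}$ satisfy
\begin{equation}\label{ratios}
\frac{b_k}{b_{k-1}}=\frac{\tau k\,\gamma_{2k}}{d-2k},\qquad
\frac{\alpha_k}{\alpha_{k-1}}=\frac{(d-2k)\gamma_{2k-1}}{\tau k}.
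\end{equation}
By the first law, the black holes of temperature $T$ are the critical points of $F$. The critical values are their rescaled Gibbs free energies, and the heat capacity has the sign of $F''$. Radiation has zero free energy.

A \emph{Hawking-Page (HP) $N$-tuple point} consists of radiation and $N-1$ distinct radii at which $F=F'=0$, with $q=0$. A \emph{charged $N$-tuple point} consists of $N$ distinct critical points with equal $F$, with $q\ne0$. This is essentially the form of the Maxwell construction used by Lu and Mann \cite{LM}. We call such a point \emph{admissible} if
\begin{itemize}
\item[(a)] all $\alpha_k$ and $b_k$ are positive, so that $P$, $M$ and $S$ are positive;
\item[(b)] the radii are exactly the global minima of $F$ on $r>0$, and $F''>0$ at each;
\item[(c)] the regularity condition \eqref{reg} holds.
\end{itemize}
Every point we construct is admissible. Our upper bounds assume none of (a)--(c).

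Let $d\ge2K+2$. At an admissible HP point the phases have $dG_i=-S_i\,dT+V_i\,dP$, with $S=V=0$ for radiation. By (a), $S$ is a strictly concave function of $V$, so each point $(V_i,S_i)$ is a vertex of their convex hull. Each phase is therefore stable in its own wedge of the $P$--$T$ plane, and $N$ coexistence curves meet. Slightly above the multicritical pressure, heating passes through all $N$ phases in order of size. Slightly below it, radiation passes directly to the largest black hole.

\subsubsection{Adding a Small Charge}\label{sec:charge}

A small charge turns the radiation phase into one more black hole. Take an admissible HP $N$-tuple point with $d\ge2K+2$ and radii $r_i$. Let $p$ denote a set of adjustable parameters. Assume that \eqref{reg} holds for all nearby $p$, and that the matrix $\partial F(r_i)/\partial p$ has rank $N-1$.

Write $F=F_0+q^2r^{3-d}$. The lowest term of $F_0$ has positive coefficient and positive exponent. Hence there is a $\delta<\min r_i$ such that $(r^{d-2}F_0')'>0$ on $(0,\delta]$ for all nearby $p$. For small $q\neq0$, $F$ then has a single critical point in $(0,\delta)$, which is a nondegenerate minimum. Its value $\nu_0(p,q)$ is positive and tends to zero with $q$, uniformly in $p$.

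The other minima persist, with values $\nu_i(p,q)$. By the rank condition there is a continuous $p(\epsilon,q)$ for which all of these equal $\epsilon$. Now $\nu_0-\epsilon$ is positive at $\epsilon=0$. It is negative at any fixed small $\epsilon_0>0$ once $q$ is small enough, and so it vanishes in between. Away from $(0,\delta)$ and from neighbourhoods of the $r_i$, $F$ has a uniform positive lower bound, and we choose $\epsilon_0$ below it. We obtain an admissible charged $N$-tuple point for every sufficiently small $q\ne0$.

\section{ELBHs at Arbitrary Order}

\subsection{Free Topological Parameters}

For $q=0$, $F$ is a power of $r$ times a nonzero polynomial of degree at most $2K$, so it has at most $K$ positive double zeros. For $q\ne0$, $F'$ has at most $2K+2$ terms and so at most $2K+1$ positive zeros by Descartes' rule, while $N$ phases require $2N-1$ zeros by Rolle's theorem. In both cases
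\begin{equation}\label{Kplus1}
N\le K+1 .
\end{equation}

To attain this bound let $d\ge2K+2$ and choose radii $R_1>\dots>R_K>0$. We require
\begin{equation}\label{square}
F=\alpha_0\,r^{d-1-2K}\prod_{i=1}^K(r-R_i)^2 .
\end{equation}
This says that $\gamma_j=e_j/e_{j-1}$, where $e_j$ are the elementary symmetric functions of $R_1,R_1,\dots,R_K,R_K$. Equations \eqref{ratios}, with $b_0=\alpha_1=1$, then determine positive $b_k$ and $\alpha_k$. We fix $\tau$ by $b_1=1$. Conditions (a) and (b) clearly hold.

To obtain (c) we separate the radii. As all $R_k/R_{k+1}\to\infty$ we have $\gamma_{2k-1}\sim2R_k$ and $\gamma_{2k}\sim R_k/2$, so we can arrange
\begin{equation}\label{sep}
\gamma_j>8\gamma_{j+2}\qquad(1\le j\le 2K-2).
\end{equation}
With $z=-f/r^2$, which differs from $\psi$ by a shift, \eqref{poly} reads
\begin{equation}
W=B(u\,\partial_z)\,h(z),\qquad B(t)=\sum_{j=0}^K\frac{b_jt^j}{j!}.
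\end{equation}
A polynomial with positive coefficients obeying $a_k^2>4a_{k-1}a_{k+1}$ has only simple real zeros \cite{Kurtz}. By \eqref{ratios} and \eqref{sep} this applies to $h$. It also applies to $B$, since $(d-2k)/(d-2k-2)\le2$ for $k<K$. Hence $B(u\partial_z)$ is a product of factors $1+c\,\partial_z$ with $c\ge0$.

We now use the classical Hermite--Poulain argument. If $g$ has degree $K$ and $K$ simple real zeros, then $g'/g$ takes every negative value exactly $K$ times, so $g+cg'$ also has $K$ simple real zeros. Thus $W$ has $K$ simple real zeros for every $u\ge0$, which implies \eqref{reg}.

Condition \eqref{sep} is open, and by \eqref{ratios} we may vary $c_{K+1},\dots,c_{2K}$ independently. The rank condition of Section~\ref{sec:charge} is then the nonvanishing of a Vandermonde determinant. We have shown the following.

\begin{result}\label{R1}
Let $K\ge2$ and $d\ge2K+2$, and treat the $b_k$ as free. The maximal number of phases at an HP point is exactly $K+1$, and so is the maximal number at a charged point. Both maxima are attained at admissible points.
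\end{result}

For example, take $K=3$, $d=8$ and
\begin{equation}
(b_1,b_2,b_3)=\Big(1,\frac{24}{65},\frac{27}{650}\Big),\qquad
(\alpha_0,\alpha_2,\alpha_3)=\Big(\frac1{80},\frac{65}{24},\frac{65}{216}\Big),\qquad T=\frac3{10\pi}.
\end{equation}
Then $F=r(r-1)^2(r^2-7r+1)^2/80$, and $(\gamma_j)=(16,5,\frac{13}8,\frac8{13},\frac15,\frac1{16})$ satisfies \eqref{sep}. Radiation coexists with black holes of radii $1$ and $(7\pm3\sqrt5)/2$.

The same thermodynamics can be produced with a round horizon and matter of positive energy, extending the global monopole suggested in \cite{HM}. Take couplings $\tilde\alpha_0=\alpha_0$ and $\tilde\alpha_k=\alpha_kb_{k-1}$. Add an $S^n$-valued Skyrme field with Lagrangian $-\sum_{k=2}^K\lambda_k\sigma_k$, where $\sigma_k$ is the $k$-th elementary symmetric function of the eigenvalues of the pulled-back metric. The identity map solves its field equation by symmetry, and has $T^t_t=T^r_r=-\sum_k\lambda_k\binom nk r^{-2k}$. This adds $\sum_k\eta_kr^{-2k}$ to the right side of \eqref{poly}, with $\eta_k$ a positive multiple of $\lambda_k$.

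The choice $\eta_k=\alpha_k(b_{k-1}-b_k)$ reproduces $\mathsf m(r)$ and $S(r)$. By \eqref{sep} the ratios $b_k/b_{k-1}$ decrease from $1$. Hence $\eta_k>0$, and $\sum_k\tilde\alpha_k\psi^k$ again has simple real zeros, so the exteriors are regular as before.

\subsection{Riemannian Base Manifolds}

Without such matter the $b_k$ are constrained. A base satisfying \eqref{base} is Einstein, with Ricci tensor $(n-1)b_1$ times the metric. Splitting off its Weyl tensor $C$ in $\hat{\mathcal L}^{(2)}$ gives
\begin{equation}\label{weyl}
n(n-1)(n-2)(n-3)\,(b_2-b_1^2)=C_{\alpha\beta\gamma\delta}C^{\alpha\beta\gamma\delta}.
\end{equation}
This is the Weyl-squared term found by Dotti and Gleiser \cite{DG}. Geometric parameters thus obey $b_2\ge b_1^2$. (For $n=3$ the curvature is constant and $b_2=b_1^2$ by convention.)

\subsubsection{Uncharged ELBHs}

Let $K\ge2$, and suppose that $F$ has $2K$ positive zeros, counted with multiplicity and not all equal. Newton's inequalities \cite{HLP} state that $j\gamma_j/(2K-j+1)$ is then strictly decreasing in $j$. Comparing $j=2$ with $j=4$ and using \eqref{ratios}, we find
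\begin{equation}\label{newton}
\frac{b_2}{b_1^2}=\frac{2(d-2)\gamma_4}{(d-4)\gamma_2}<\frac{(d-2)(2K-3)}{(d-4)(2K-1)}\le1 .
\end{equation}
This contradicts \eqref{weyl}, so an HP point with geometric parameters has at most $K$ phases. For $K=2$, $d=6$ the bound in \eqref{newton} is $2/3$, which is the endpoint of the range found in \cite{HM}. That triple point therefore has no Riemannian base in vacuum.

Next let $b_k=\kappa^k$, put $\lambda=2\kappa/\tau$, and define
\begin{equation}\label{DF}
Y=(r-\lambda)F'-(d-1)F=(r-\lambda)^d\,\frac{d}{dr}\frac{F}{(r-\lambda)^{d-1}} .
\end{equation}
The coefficient of $r^{d-1-2k}$ in $Y$ is $-2kc_{2k}+\lambda(d-2k)c_{2k-1}=0$. For $q=0$ only the powers $r^{d-2},r^{d-4},\dots,r^{d-2-2K}$ remain, and the last is absent if $d=2K+1$.

Suppose that $K=4$ and that $F$ has double zeros $r_1<r_2<r_3$. Then $Y\not\equiv0$, so $Y$ has at most four positive zeros with multiplicity, or three if $d=9$. On the other hand $Y$ vanishes at each $r_i$. By Rolle's theorem it also vanishes inside each of $[r_1,r_2]$, $[r_2,r_3]$ and, if $d\ge10$, $[0,r_1]$, unless that interval contains $\lambda$. Two intervals contain $\lambda$ only if $\lambda$ is one of the $r_i$, and then it is a multiple zero of $Y$. So $Y$ has at least five positive zeros, or four if $d=9$. This contradiction excludes an HP quadruple point at $K\le4$ for constant curvature, in agreement with the count in \cite{WM}.

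\subsubsection{Charged ELBHs}

By \eqref{Kplus1} a charged quadruple point needs $K\ge3$. Suppose one exists at $K=3$. Then $r^nF'$ has seven positive zeros, and so its derivative has six. This derivative does not involve $q$. It is a power of $r$ times a polynomial of degree at most six, with coefficients $(-1)^j(2n-j)(n+1-j)c_j$. It follows that $n\ge6$ and $b_1>0$, and Newton's inequalities now give
\begin{equation}
\frac{b_2}{b_1^2}<\frac35\Big(1+\frac2{n-3}\Big)\Big(1+\frac1{(n-2)(2n-1)}\Big).
\end{equation}
The right side is less than $1$ for $n\ge7$. For geometric parameters we must therefore have $n=6$ and $b_2/b_1^2<45/44$.

In that case \eqref{weyl} gives $|C|^2<\frac{90}{11}b_1^2$. The curvature operator is $b_1+\mathcal C$, where $\mathcal C$ is a traceless $15\times15$ matrix with $\operatorname{tr}\mathcal C^2=|C|^2/4$. By the Cauchy--Schwarz inequality, the sum of two eigenvalues of $\mathcal C$ has square at most
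\[
\tfrac{26}{15}\operatorname{tr}\mathcal C^2<\tfrac{39}{11}b_1^2<4b_1^2 .
\]
So the sum of any two eigenvalues of the curvature operator is positive. B\"ohm and Wilking \cite{BW} proved that on a compact manifold the normalized Ricci flow takes such a metric to one of constant curvature. An Einstein metric is a fixed point of this flow, so the base already has constant curvature.

We may now use \eqref{DF} with $d=8$. The function $Y'=(r-\lambda)^7\big(F'/(r-\lambda)^6\big)'$ is nonzero and contains only the powers $r^5,r^3,r,r^{-6},r^{-7}$, so it has at most four positive zeros. But the seven zeros of $F'$ bound six intervals, and each one that avoids $\lambda$ contains a zero of $Y'$. If two intervals contain $\lambda$, then $Y'(\lambda)=0$. There are at least five zeros in either case, which is a contradiction. Collecting these arguments, we have:

\begin{result}\label{R2}
Let the $b_k$ be geometric, with any $d\ge2K+1$ and couplings of any sign. For $K\ge2$ an HP point has at most $K$ phases. For $K\le3$ there is no quadruple point, charged or uncharged. If the base has constant curvature there is no HP quadruple point for $K\le4$.
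\end{result}

\section{Fourth-Order ELBHs in Eleven Dimensions}

Result~\ref{R2} leaves room for an HP quadruple point at $K=4$ on an exotic base. The three lowest powers of $r$ in $F$ suggest what is needed. They form a perfect square when $c_7^2=4c_6c_8$, and if $b_4$ is positive but very small this happens at small $\alpha_4$ and small radius. A very small black hole can then be added to a third-order triple point. We now exhibit a manifold with such a $b_4$.

\subsection{The Base Manifold}

Give each factor of $SU(2)^s$ the metric of the unit three-sphere, and let $\mathcal B_s=SU(2)^s/SU(2)$ be the quotient by the diagonal subgroup. This is a Ledger--Obata space \cite{LO}, diffeomorphic to $(S^3)^{s-1}$. Its tangent space is
\[
\Big\{(X_1,\dots,X_s):X_i\in\mathbb R^3,\ \sum_iX_i=0\Big\}=\mathcal V\otimes\mathbb R^3,
\]
where $\mathcal V\subset\mathbb R^s$ is the hyperplane of vectors with zero sum. Permutations of the factors and the diagonal $SU(2)$ are isometries that fix the base point, and together they act irreducibly on this space. Every symmetric two-tensor built from the curvature is therefore a constant multiple of the metric, by the standard argument for isotropy irreducible manifolds \cite{Bleecker,WZ}. Hence \eqref{base} holds at all orders, and it remains to compute the $b_k$.

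O'Neill's formula \cite{ONeill}, with $[X,Y]_i=2X_i\times Y_i$, gives
\begin{equation}
R(X,Y,X,Y)=\sum_i|X_i\times Y_i|^2+\frac3s\Big|\sum_iX_i\times Y_i\Big|^2 .
\end{equation}
In terms of the forms $H^i(X,Y)=X_i\cdot Y_i$ and $\omega^A(X,Y)=\sum_i(X_i\times Y_i)_A$, the curvature tensor is thus
\begin{equation}\label{riem}
R_{abcd}=\sum_{i=1}^s\big(H^i_{ac}H^i_{bd}-H^i_{ad}H^i_{bc}\big)
+\frac1s\sum_{A=1}^3\big(2\omega^A_{ab}\omega^A_{cd}+\omega^A_{ac}\omega^A_{bd}-\omega^A_{ad}\omega^A_{bc}\big).
\end{equation}

We use the Grassmann representation of the Euler densities, familiar from supersymmetric proofs of the Gauss-Bonnet theorem \cite{AG}. With the normalization $\int e^{\tb N\theta}=\det N$,
\begin{equation}
\mathcal P_s\equiv\sum_k\frac{t^k}{k!}\hat{\mathcal L}^{(k)}=\int e^{\tb\theta+t\mathcal R},\qquad
\mathcal R=\tfrac12R_{abcd}(\tb_a\theta_c)(\tb_b\theta_d).
\end{equation}
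For \eqref{riem}, $\mathcal R=\sum_i(\tb H^i\theta)^2+\frac1s\sum_{A,\mu}(J^A_\mu)^2$ is a sum of squares, where
\begin{equation}
J_1^A=\tb\omega^A\theta,\qquad J^A_2=\tfrac12(\tb\omega^A\tb-\theta\omega^A\theta),\qquad
J^A_3=\tfrac i2(\tb\omega^A\tb+\theta\omega^A\theta).
\end{equation}
We linearize each square by $e^{tJ^2}=\E\,e^{\sqrt{2t}\,gJ}$, with $g$ a standard Gaussian variable. This introduces independent Gaussians $g_1,\dots,g_s$ and a $3\times3$ matrix $\Gamma$ of independent Gaussians. Put $y=2t/s$ and $\Phi=\sqrt y\,\Gamma$. Let $\mathsf S$ be the restriction to $\mathcal V$ of the quadratic form $\operatorname{diag}(1+\sqrt{sy}\,g_i)$. Then
\begin{equation}
\mathcal P_s=\E\int\exp\Big(\tb(\mathsf S\otimes1)\theta+\sum_{A,\mu}\Phi_{A\mu}J^A_\mu\Big).
\end{equation}

Each $\omega^A$ acts as the identity on $\mathcal V$. In an eigenbasis of $\mathsf S$ the integral therefore splits into three-dimensional blocks, one for each eigenvalue $z$. Writing $\Phi_\mu$ for the columns of $\Phi$, the exponent of a block is
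\[
\tb N\theta+\tfrac12v_+\cdot(\tb\times\tb)+\tfrac12v_-\cdot(\theta\times\theta),\qquad
N_{BC}=z\delta_{BC}+\Phi_{A1}\epsilon_{ABC},\quad v_\pm=\pm\Phi_2+i\Phi_3 .
\]
Its integral is
\begin{equation}\label{block}
\det N-v_+\cdot Nv_-=z^3+y\rho\,z-2iy^{3/2}\Delta,\qquad \rho=\operatorname{tr}\Gamma^T\Gamma,\quad\Delta=\det\Gamma .
\end{equation}
Factor this cubic as $\prod_{c=1}^3(z-1+z_c)$. The elementary symmetric functions of the $z_c$ are $3$, $3+y\rho$ and $1+y\rho-2iy^{3/2}\Delta$.

The product over blocks is $\prod_c\det(\mathsf S-1+z_c)$. Since $\mathcal V$ is orthogonal to $(1,\dots,1)$,
\[
\det(\mathsf S-1+z)=\frac1s\frac d{dz}\prod_{i=1}^s(z+\sqrt{sy}\,g_i).
\]
Averaging over the $g_i$ now gives $\mathcal P_s=s^{-3}\,\E\,\partial_1\partial_2\partial_3Z^s$, where $Z=z_1z_2z_3+sy(z_1+z_2+z_3)$. At the required values of the $z_c$ the derivatives of $Z$ satisfy
\[
Z_{123}=1,\qquad Z_1Z_{23}+\text{cyclic}=3Z-6sy,\qquad Z_1Z_2Z_3=Z^2-3syZ+s^2y^2\big(3+(s+\rho)y\big).
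\]
We arrive at
\begin{equation}\label{gen}
\begin{aligned}
\mathcal P_s&=\E\Big[Z^{s-1}-3(s-1)yZ^{s-2}+(s-1)(s-2)y^2\big(3+(s+\rho)y\big)Z^{s-3}\Big],\\
Z&=1+(3s+\rho)y-2iy^{3/2}\Delta .
\end{aligned}
\end{equation}

The variable $\rho$ is $\chi^2$-distributed with nine degrees of freedom, so its first three moments are $9$, $99$ and $1287$. Terms odd in $\Delta$ average to zero, and $\E\Delta^2=6$. Since $\Delta^2$ is homogeneous of degree six, $\E\rho\Delta^2=(9+6)\cdot 6=90$.

Two checks are immediate. For $s=2$ we get $1+12y$, as expected for a three-sphere of curvature $2$. For $s=3$ we get $1+30y+240y^2$. The cubic term cancels, as it must because $S^3\times S^3$ has zero Euler characteristic.

For $s=4$ the three terms of \eqref{gen} are
\begin{align*}
\E Z^3&=1+63y+1377y^2+10395y^3-1944y^4,\\
-9y\,\E Z^2&=-9y-378y^2-4131y^3+216y^4,\\
6y^2\,\E\big[(3+(4+\rho)y)Z\big]&=18y^2+456y^3+1746y^4,
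\end{align*}
and their sum is
\begin{equation}
\mathcal P_4=1+54y+1017y^2+6720y^3+18y^4,\qquad y=t/2 .
\end{equation}
The Euler densities of $\mathcal B_4$ are therefore $27$, $1017/2$, $5040$ and $27$. Using \eqref{base} with $n=9$, and multiplying the metric by $3/8$, we obtain
\begin{equation}\label{bvals}
b_1=1,\qquad b_2=\frac{226}{189},\qquad b_3=\frac{128}{81},\qquad b_4=\frac{32}{8505}=\frac{b_3}{420}.
\end{equation}
For the rest of this section $K=4$, $d=11$ and the base is $\mathcal B_4$.

\subsection{Solutions}

We claim that \eqref{reg} holds for all positive couplings satisfying
\begin{equation}\label{open}
\alpha_0<\tfrac12,\qquad \alpha_3<\tfrac1{50},\qquad\alpha_2<\tfrac23\alpha_3,\qquad\alpha_4<\tfrac1{100}\alpha_3 .
\end{equation}
In terms of $w_k=\sum_j\binom kj(-1)^{k-j}b_j$ we have
\begin{equation}
\begin{gathered}
W=h(\psi)+\tfrac12w_2u^2h''(\psi)+\tfrac16w_3u^3h'''(\psi)+w_4\alpha_4u^4,\\
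w_2=\frac{37}{189},\qquad w_3=-\frac4{567},\qquad w_4=-\frac{18223}{8505}.
\end{gathered}
\end{equation}
Expand $W=\sum_jW_j\zeta^j$ in $\zeta=\psi+1$. Then $W_4=\alpha_4>0$, and \eqref{open} gives
\begin{align*}
W_0&=h(-1)+w_2u^2(\alpha_2-3\alpha_3+6\alpha_4)+w_3u^3(\alpha_3-4\alpha_4)+w_4\alpha_4u^4\le h(-1)<-\tfrac12,\\
W_2&=\alpha_2-3\alpha_3+6\alpha_4+6w_2\alpha_4u^2>-3\alpha_3,\\
W_3&=\alpha_3-4\alpha_4>0.96\,\alpha_3 .
\end{align*}
Hence for $\zeta>0$
\begin{equation}
\frac{\partial}{\partial\zeta}\frac W\zeta>\frac1{2\zeta^2}-3\alpha_3+1.92\,\alpha_3\zeta>0 ,
\end{equation}
since the first term exceeds $3\alpha_3$ for $\zeta\le2$ and the last does for $\zeta\ge2$. So $W/\zeta$ increases from $-\infty$ to $+\infty$. Thus $W$ has exactly one zero with $\zeta>0$, and $\partial_\zeta W=W/\zeta+\zeta\,\partial_\zeta(W/\zeta)$ is positive at and above it. This is \eqref{reg}.

\subsection{Uncharged ELBHs}

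Set $T=9/(4\pi)$, $x=1/r$ and $a_k=\alpha_kb_k$. From \eqref{F} and \eqref{bvals}, $F=r^{10}\big(\alpha_0+U(x)\big)$ with
\begin{equation}\label{U}
U=x(x-1)+a_2x^3(x-\ell_2)+a_3x^5(x-\ell_3)+a_4x^7(x-5040),
\end{equation}
where $\ell_2=243/113$ and $\ell_3=9153/2240$. Note that $2.15<\ell_2<2.16$ and $4.08<\ell_3<4.09$. We need $U$ to have three equal global minima.

Fix any $a_2\in(0,\frac1{500}]$, write $a_4=\sigma a_3/2520^2$, and consider the rectangle
\begin{equation}\label{rect}
\tfrac1{200}\le a_3\le\tfrac3{100},\qquad\tfrac12\le\sigma\le2 .
\end{equation}
The last two terms of $U$ equal $a_3x^5A(x)$, where
\[
A(x)=x-\ell_3-\frac{\sigma x^2(5040-x)}{2520^2}.
\]
For $0\le x\le5$ we have $x-4.13\le A\le x-4.08$. Since $x^3(x-\ell)\ge-27\ell^4/256$, the $a_2$ term always exceeds $-0.005$.

Let $\mu_1,\mu_2,\mu_3$ be the minima of $U$ on $[0,1]$, $[1,5]$ and $[5,\infty)$. They are continuous on \eqref{rect}. We have $U(\frac12)<-\frac14$, and on $[0,1]$ we have $U>-\frac14-0.005-0.03\times4.13$. Hence throughout the rectangle
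\begin{equation}\label{barrier}
-\tfrac12<\mu_1<-\tfrac14,\qquad\text{while}\qquad U(0)=0,\quad U(1)>-0.1,\quad U(5)>0 .
\end{equation}
On the four sides of the rectangle we find the following.
\begin{itemize}
\item If $a_3=\frac1{200}$, we use $x^3(4.13-x)<31$. On $[1,5]$ this gives $U>0.845x^2-x-0.005\ge-0.16$, so $\mu_2>\mu_1$.
\item If $a_3=\frac3{100}$, then $U(3)<6+0.05-0.03\times243\times1.08<-1$, so $\mu_2<\mu_1$.
\item If $\sigma=\frac12$, then $A\ge x/2-\ell_3>0$ for $x\ge9$, and $A\ge5-\ell_3-81/2520>0$ for $5\le x\le9$. So $\mu_3>0>\mu_1$.
\item If $\sigma=2$, then $A(2520)<-2520$ and $U(2520)<2520^2+2520^4/500-2520^6/200<-1$. So $\mu_3<\mu_1$.
\end{itemize}

The Poincar\'e--Miranda theorem \cite{Miranda} states that two continuous functions on a rectangle have a common zero if the first takes opposite signs on one pair of opposite sides and the second does so on the other pair. Hence $\mu_1=\mu_2=\mu_3$ at some point of \eqref{rect}. We choose the pressure so that $\alpha_0=-\mu_1$. Then $F\ge0$ for all $r>0$. By \eqref{barrier} the minima are not at the endpoints of their intervals, so $F=F'=0$ at three points
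\begin{equation}
0<x_1<1<x_2<5<x_3 .
\end{equation}

If $F$ had a fourth positive zero, or if $F''$ vanished at one of these, then $F\geq 0$ would have eight positive zeros with multiplicity. Equation \eqref{newton} would then give $b_2<1$, contrary to \eqref{bvals}. So condition (b) holds. Finally, the couplings obey
\begin{equation}\label{couplings}
\tfrac14<\alpha_0<\tfrac12,\qquad0<\alpha_2<0.0017,\qquad0.0031<\alpha_3<0.019,\qquad\alpha_4=\frac{\sigma\alpha_3}{15120}.
\end{equation}
These values satisfy \eqref{open}, so the quadruple point is admissible.

\subsection{Charged ELBHs}

We apply Section~\ref{sec:charge} with the base fixed and $p=(\alpha_0,\alpha_2,\alpha_3,\alpha_4)$. The conditions \eqref{open} are open, so only the rank needs to be checked. Since $F$ is linear in the couplings and vanishes at the three radii, $\partial F/\partial\alpha_1$ is there a combination of the other derivatives. It is therefore enough to show that $1$, $\phi_1=x(x-1)$ and $\phi_3=x^5(x-\ell_3)$ are independent on $\{x_1,x_2,x_3\}$.

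Clearly $\phi_1(x_1)<0<\phi_1(x_2)<\phi_1(x_3)$. On $[4,5]$ we have $x^5(4.13-x)<160$, so $U>12-4.8>0$, and hence $x_2<4$. The function $\phi_3$ decreases up to $x=5\ell_3/6$ and then increases, and $\phi_3(4)<\phi_3(1)$. It follows that
\[
\phi_3(x_2)<\phi_3(1)<\phi_3(x_1)<0<\phi_3(x_3).
\]
So $\phi_1$ is monotonic on the three points and $\phi_3$ is not, which proves independence. Together with Result~\ref{R2}, this establishes our main result.

\begin{result}\label{R3}
Consider fourth-order Lovelock gravity in $d=11$ with base manifold $SU(2)^4/SU(2)$, normalized to $b_1=1$. For every $0<\alpha_2\le1/(500\,b_2)$ there are couplings in the range \eqref{couplings} for which thermal AdS and small, intermediate and large uncharged black holes coexist at an admissible quadruple point, at $T=9/(4\pi)$. For every sufficiently small $Q\ne0$, nearby couplings give an admissible quadruple point of four charged black holes.

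Four is thus the lowest Lovelock order at which either kind of quadruple point occurs on a compact Riemannian base. At this order the uncharged one requires a base of non-constant curvature.
\end{result}

\section{Summary \& Conclusion}

The geometry of the horizon changes the number of phases that a Lovelock theory can support. The lowest order at which radiation coexists with three black holes is as follows.

\begin{center}
\begin{tabular}{lcl}
\hline
Base manifold & Lowest order & Example\\
\hline
Constant curvature & 5 & $S^{10}$, found numerically in \cite{WM}\\
Compact Riemannian & 4 & $SU(2)^4/SU(2)$, Result~\ref{R3}\\
Free parameters $b_k$ & 3 & Result~\ref{R1}\\
\hline
\end{tabular}
\end{center}

With free topological parameters, the triple point of \cite{HM} is the case $K=2$ of a sequence of $(K+1)$-tuple points, which need about half the order of the spherical constructions in \cite{WM}. The uncharged members of this sequence all violate $b_2\ge b_1^2$ and so have no Riemannian base in vacuum, although a Skyrme field reproduces their thermodynamics. The eleven-dimensional quadruple point needs no matter. It is made possible by the near cancellation in the fourth Euler density of its base.

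Two limitations should be kept in mind. As in \cite{HM}, the $m=0$ background on an exotic base has a curvature singularity at $r=0$, and we have followed that work in treating it as the radiation phase. The charged quadruple point does not rely on this, since all four of its phases are black holes with regular exteriors. Also, our statements concern thermodynamic stability within the family \eqref{poly}. We have not examined dynamical stability.

For $K\ge5$ we do not know whether the bound of $K$ phases on a Riemannian base is attained. Equation \eqref{gen} gives the topological parameters of an infinite family of base manifolds on which higher multicritical points can be sought.

\end{document}
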